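\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\RR{{\mathbb{R}}}
\def\BB{{\mathcal{B}}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Stability of the Mazur--Ulam property for $C(K,H)$]{On the stability of the Mazur--Ulam property for spaces of Hilbert-space-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a compact Hausdorff space, $H$ a real or complex Hilbert space, and $Y$ a real Banach space. Suppose that a mapping $\Delta$ from the unit sphere of $C(K,H)$ to that of $Y$ changes distances by at most $\varepsilon$ and has $\varepsilon$-dense range. We prove that both spaces embed linearly and isometrically in a third one, where $\Delta$ moves no point by more than $C\varepsilon$. The constant $C$ is absolute, the order in $\varepsilon$ is optimal, and the case $\varepsilon=0$ is the Mazur--Ulam property. The same theorem holds for all uniform algebras. In contrast with the recent solution of Tingley's problem, it does not extend to all Banach spaces, even in qualitative form.
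\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S(X)$ denote the unit sphere of a Banach space $X$. One says that $X$ has the \emph{Mazur--Ulam property} when each isometry of $S(X)$ onto the unit sphere of another Banach space is the restriction of a real linear isometry. Tingley's problem \cite{Ting} asks whether all Banach spaces have this property. For a long time the answer was known only for particular classes, among them unital C$^*$-algebras \cite{MO} and two-dimensional spaces \cite{Ban}; see \cite{Hat} for uniform algebras. M. Cueto-Avellaneda and A.M. Peralta \cite{CP} established it for the space $C(K,H)$ of continuous functions from a compact Hausdorff space into a Hilbert space. In September 2026 a preprint of OpenAI \cite{OAI} gave a positive solution for all Banach spaces.\smallskip

The next question is what happens when distances are preserved only up to an error $\varepsilon$. For surjections between whole Banach spaces this is the Hyers--Ulam problem, which J. Gevirtz \cite{Gev} and M. Omladi\v{c} and P. \v{S}emrl \cite{OS} solved with an error proportional to $\varepsilon$. Their arguments pass to large scales, which a sphere does not have. Approximate isometries between spheres were considered by R. Liu and L. Zhang \cite{LZ}, and I.A. Vestfrid \cite{Ves} approximated those of the spheres of $\ell_2^n$ and $\ell_\infty^n$ by linear isometries. For unit \emph{balls} and an arbitrary target, the closest work is due to N.J. Kalton and M.I. Ostrovskii \cite{KO}. They showed that, for $X$ in a large class, Gromov--Hausdorff convergence of unit balls to the ball of $X$ implies convergence in the Kadets distance. Their proof uses ultraproducts and gives no rate, and they ask for an explicit one in the remark after \cite[Theorem 3.6]{KO}. Together, \cite{OAI} and \cite{KO} yield a stability statement for spheres, again without a rate (Proposition \ref{p qual}).\smallskip

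The main result of this note, Theorem \ref{t main}, gives the optimal rate for $C(K,H)$. There is an absolute constant $C$ such that, whenever $\Delta:S(C(K,H))\to S(Y)$ changes distances by at most $\varepsilon$ and has $\varepsilon$-dense range, we have
\begin{equation}\label{eq main}
\left|\ \Big\|\sum_{i=1}^n\lambda_i\Delta(x_i)\Big\|-\Big\|\sum_{i=1}^n\lambda_i x_i\Big\|\ \right|\leq C\varepsilon\sum_{i=1}^n|\lambda_i|
\end{equation}
for all $n$, all unit vectors $x_i$ and all real $\lambda_i$. No continuity is required of $\Delta$, and $C$ does not depend on $K$, $H$, $Y$ or $n$. The main theorem of \cite{CP} is the case $\varepsilon=0$. The proof also covers $C_0(L,H)$, $c_0$- and $\ell_\infty$-sums of Hilbert spaces, and uniform algebras. For these spaces it follows that the Gromov--Hausdorff distances between spheres and between balls are both comparable with the Kadets distance (Corollary \ref{c distances}).\smallskip

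Our strategy is to study the largest error made by the radial extension of $\Delta$. This quantity, the passage to the opposite end of a chord, and the idea of testing a chord at the radii $0$ and $1$ all appear in \cite{OAI}. There the error has to be attained exactly, and a chord of $X$ is aligned with a chord of $Y$ by Darbo's fixed point theorem. We do not align chords. We transfer an almost maximal error to an almost Euclidean plane, where a variance identity reduces the problem to comparing the $\ell_1$- and $\ell_2$-norms of a vector in $\RR^2$. The proof of \eqref{eq main} uses neither the theorem of \cite{OAI} nor that of \cite{CP}.\smallskip

In Section \ref{sec:2} we explain why stability has to take the form \eqref{eq main}, and why some hypothesis on the domain is needed. Section \ref{sec:3} introduces our class of function spaces and shows that point reflections are stable in it. The radial estimate is proved in Section \ref{sec:4}. Section \ref{sec:5} contains the main theorem, its consequences, and the question which we leave open.

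\subsection{Basic background on almost isometries and $\mathcal K$-spaces}\label{subsec}

All Banach spaces are non-zero and are regarded as real spaces. We write $\BB_X$ for the closed unit ball of $X$, and $(\cdot|\cdot)$ for the real inner product of a Hilbert space. The symbol $O(\eta)$ denotes a quantity whose modulus is at most an \emph{absolute} constant times $\eta$.\smallskip

A mapping $\Delta:S(X)\to S(Y)$ will be called an \emph{$\varepsilon$-isometry} if
$$\big|\,\|\Delta(x)-\Delta(y)\|-\|x-y\|\,\big|\leq\varepsilon\qquad(x,y\in S(X))$$
and every point of $S(Y)$ is within $\varepsilon$ of some $\Delta(x)$. Its \emph{linear defect} is
$$\df(\Delta):=\sup\Big\{\Big|\,\big\|\textstyle\sum_i\lambda_i\Delta(x_i)\big\|-\big\|\sum_i\lambda_ix_i\big\|\,\Big| : x_i\in S(X),\ \sum_i|\lambda_i|\leq1\Big\},$$
where all sums are finite. The following construction, taken from the proof of \cite[Theorem 2.3]{KO}, gives the geometric meaning of this number.

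\begin{lemma}\label{l superspace}
There is a Banach space $Z$ containing $X$ and $Y$ linearly and isometrically such that $\|x-\Delta(x)\|_Z\leq\df(\Delta)$ for all $x\in S(X)$.
\end{lemma}

\begin{proof}
On $X\oplus Y$ consider the seminorm
$$\|(u,v)\|=\inf\Big\{\big\|u-\textstyle\sum_i\lambda_ix_i\big\|+\big\|v+\sum_i\lambda_i\Delta(x_i)\big\|+\df(\Delta)\sum_i|\lambda_i|\Big\}.$$
By the definition of $\df(\Delta)$ it restricts to the given norms on both summands, and $\|(x,-\Delta(x))\|\leq\df(\Delta)$. Divide by its kernel and complete.
\end{proof}

The \emph{Kadets distance} $d_K(X,Y)$ is the infimum of the Hausdorff distances between $\BB_X$ and $\BB_Y$ over all linear isometric embeddings of $X$ and $Y$ in a common Banach space. The Gromov--Hausdorff distance between metric spaces is denoted by $d_{gh}$. Normalizing vectors gives $d_{gh}(S(X),S(Y))\leq 2d_K(X,Y)$. If $d_{gh}(S(X),S(Y))<\delta$, then there is a $2\delta$-isometry from $S(X)$ to $S(Y)$.\smallskip

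A mapping $F$ between normed spaces is \emph{$\sigma$-quasilinear} if $F(\lambda x)=\lambda F(x)$ for all real $\lambda$ and
$$\|F(x+y)-F(x)-F(y)\|\leq\sigma(\|x\|+\|y\|).$$
A Banach space $E$ is a \emph{$\mathcal K$-space} if there is a constant $\kappa$ such that for each $1$-quasilinear $q:E\to\RR$ some linear $q_0:E\to\RR$ satisfies $|q(h)-q_0(h)|\leq\frac{\kappa}{2}\|h\|$ for all $h$. In that case
\begin{equation}\label{eq K}
\Big|q\Big(\sum_ih_i\Big)-\sum_iq(h_i)\Big|\leq\kappa\sigma\sum_i\|h_i\|\quad\hbox{for every $\sigma$-quasilinear } q:E\to\RR.
\end{equation}
Kalton \cite{Kal} proved that every Banach space of non-trivial type, and in particular $\ell_2$, is a $\mathcal K$-space. Since \eqref{eq K} involves finitely many vectors, and each $\ell_2^n$ is $1$-complemented in $\ell_2$, \emph{all inner product spaces satisfy \eqref{eq K} with one absolute constant $\kappa$.}

\section{Almost isometries between spheres which cannot be linearized}\label{sec:2}

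Two known examples delimit what can be true. The first shows that \eqref{eq main} fails for general Banach spaces, even if $C\varepsilon$ is replaced by any function tending to zero with $\varepsilon$. The second shows that, already for a Hilbert space, one cannot ask for a linear isomorphism close to $\Delta$.

\begin{proposition}\label{p examples}{\rm(cf. \cite{KO})} Let $\varepsilon>0$ and let $K$ be a compact Hausdorff space.
\begin{enumerate}[$(a)$]
\item For some $p>1$ there is a bijective $\varepsilon$-isometry $\Delta:S(C(K,\ell_1))\to S(C(K,\ell_p))$ with $\df(\Delta)=1$.
\item There is an $\varepsilon$-isometry from $S(\ell_2)$ to the unit sphere of a Banach space which is not isomorphic to $\ell_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ The Mazur map $m(\xi)=(\operatorname{sgn}(\xi_j)|\xi_j|^{1/p})_j$ is a homeomorphism of $\BB_{\ell_1}$ onto $\BB_{\ell_p}$ with $\|m(\xi)\|=\|\xi\|^{1/p}$. It changes distances by at most $2(2^p-2)$, by the example which closes \cite[\S 3]{KO}. Put $\Delta(x)=m\circ x$. The average of the constant functions $e_1,\ldots,e_n$ has norm $1$, while the average of their images has norm $n^{1/p-1}$.\smallskip

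$(b)$ By a theorem of Kadets, $d_K(\ell_p,\ell_2)\to0$ as $p\to2$ (see \cite[\S 1]{KO}).
\end{proof}

We next record what does follow from the solution of Tingley's problem. Theorem 1.1 in \cite{OAI} states that every surjective isometry between the unit spheres of two real Banach spaces extends to a surjective linear isometry. We combine it with the argument of \cite[Lemma 3.4]{KO}. The result will be used only in Corollary \ref{c Kspace}.

\begin{proposition}\label{p qual}
For each $\sigma>0$ there is $\varepsilon>0$ with the following property. For all Banach spaces $X,Y$ and every $\varepsilon$-isometry $\Delta:S(X)\to S(Y)$, there is a norm-preserving $\sigma$-quasilinear mapping $F:X\to Y$ with $\|F(x)-\Delta(x)\|\leq\sigma$ on $S(X)$.
\end{proposition}

\begin{proof}
Otherwise there are $\frac1n$-isometries $\Delta_n:S(X_n)\to S(Y_n)$ for which no such $F$ exists. Choose homogeneous mappings $F_n:X_n\to Y_n$ with $F_n(x)\in\{\Delta_n(x),-\Delta_n(-x)\}$ for $x\in S(X_n)$. The $\Delta_n$ induce a surjective isometry between the spheres of the ultraproducts along a free ultrafilter. Let $T$ be its linear extension. Since $T$ is odd, $T[x_n]=[F_n(x_n)]$ for all sequences of unit vectors, and hence for all bounded sequences. Thus $\sup_{S(X_n)}\|F_n-\Delta_n\|$ and the quasilinearity constants of the $F_n$ tend to zero along the ultrafilter, which is a contradiction.
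\end{proof}

\section{Approximate reflections in localizable spaces}\label{sec:3}

Let $\Omega$ be a topological space and $E$ a Banach space, whose norm we write as $|\cdot|$. Let $X$ be a closed subspace of the space $C_b(\Omega,E)$ of bounded continuous functions, with the supremum norm. The \emph{fibre} of $X$ at $k\in\Omega$ is $X(k)=\{x(k):x\in X\}$. A \emph{bump} at $k$ inside a neighborhood $\mathcal O$ of $k$ is a function $g:\Omega\to[0,1]$, not necessarily continuous, with $g(k)=1$ and $g=0$ off $\mathcal O$. We write $h\otimes g$ for the function $l\mapsto g(l)h$.\smallskip

We call $X$ \emph{localizable} if for all $k\in\Omega$, $h\in X(k)$, $\eta>0$ and every neighborhood $\mathcal O$ of $k$, there are $b\in X$ and a bump $g$ at $k$ inside $\mathcal O$ such that
$$b(k)=h\quad\hbox{and}\quad\|b-h\otimes g\|\leq\eta.$$

\begin{lemma}\label{l examples}
The spaces $C(K,E)$ and $C_0(L,E)$, with $L$ locally compact Hausdorff, are localizable. So are all $c_0$- and $\ell_\infty$-sums of Hilbert spaces, and all uniform algebras, regarded as spaces of $\RR^2$-valued functions on their Choquet boundaries.
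\end{lemma}

\begin{proof}
Except in the last case, $\Omega$ is completely regular (discrete for the sums) and $X$ is a $C_b(\Omega,\RR)$-module. Take $x\in X$ with $x(k)=h$, shrink $\mathcal O$ so that $|x-h|\leq\eta$ on it, and let $b=gx$ for a continuous bump $g$.\smallskip

The Choquet boundary $\Omega$ of a uniform algebra $X$ is norming. For each $k\in\Omega$, each neighborhood of $k$ and each $\delta>0$, some $p\in X$ satisfies $p(k)=1=\|p\|$ and $|p|<\delta$ off that neighborhood (see \cite[\S\S 2.2--2.3]{Bro}). Starting with $\mathcal O_1=\mathcal O$, choose such a function $p_j$ for $\mathcal O_j$, and let $\mathcal O_{j+1}=\mathcal O_j\cap\{|p_j-1|<\delta\}$. Put $p=\frac1n\sum_{j=1}^np_j$ and $g=\frac1n\sum_{j=1}^n\chi_{\mathcal O_{j+1}}$. Each point lies in at most one of the sets $\mathcal O_j\setminus\mathcal O_{j+1}$, so $\|p-g\|\leq\delta+2/n$. It suffices to take $b=hp$ with $\delta$ small and $n$ large.
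\end{proof}

\begin{lemma}\label{l modify}
Let $X$ be localizable, $y\in\BB_X$, $k\in\Omega$, and let $h\in X(k)$ be a unit vector. For each $\eta>0$ and each neighborhood $\mathcal O$ of $k$, there are $x\in S(X)$ and a bump $g$ at $k$ inside $\mathcal O$ such that
$$\|x-y-(h-y(k))\otimes g\|\leq\eta.$$
In particular, $|x(k)-h|\leq\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq1$ and that $|y-y(k)|\leq\eta/4$ on $\mathcal O$. Choose $b$ and $g$ for the vector $h-y(k)$ with tolerance $\eta/4$. The function $y+(h-y(k))\otimes g$ takes the value $h$ at $k$, and by convexity its norm is at most $1+\eta/4$. Hence $\|y+b\|$ is within $\eta/2$ of $1$, and we take $x=(y+b)/\|y+b\|$.
\end{proof}

\emph{From here to the end of Section \ref{sec:4}, $X$ is a localizable subspace of $C_b(\Omega,H)$, where $H$ is a Hilbert space.}\smallskip

The next proposition says that two points which are interchanged by an approximate reflection about the origin are almost opposite. Uniform convexity of $H$ alone would lead to an error of order $\sqrt\eta$. The linear bound comes from using the interchange in both directions.

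\begin{proposition}\label{p reflection}
Let $x,y\in\BB_X$ and $\eta>0$. Suppose that for each $c\in S(X)$ there is $c^*\in X$ such that
$$\|c^*\|\leq1+\eta,\qquad\|c-c^*\|\geq2-\eta,$$
$$\|y-c^*\|\leq\|x-c\|+\eta,\qquad\|x-c^*\|\leq\|y-c\|+\eta.$$
Then $\|x+y\|=O(\eta)$.
\end{proposition}

\begin{proof}
We may assume that $\eta\leq1/100$. Fix $k\in\Omega$ and put $\alpha=x(k)$, $\beta=y(k)$. We claim that for each unit vector $e\in X(k)$ there is a unit vector $\hat e\in H$ with
\begin{equation}\label{eq claim}
\begin{gathered}
(e|\hat e)\geq1-28\eta,\\
|\beta+\hat e|\leq\max\{1,|\alpha-e|\}+11\eta,\qquad|\alpha+\hat e|\leq\max\{1,|\beta-e|\}+11\eta.
\end{gathered}
\end{equation}

Let $\mathcal O$ be a neighborhood of $k$ on which $|x-\alpha|\leq\eta$ and $|y-\beta|\leq\eta$. Lemma \ref{l modify}, applied to the zero function, gives $c\in S(X)$ and a bump $g$ inside $\mathcal O$ with $\|c-e\otimes g\|\leq\eta$. By convexity,
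$$\|x-c\|\leq\max\{1,|\alpha-e|\}+2\eta,\qquad\|y-c\|\leq\max\{1,|\beta-e|\}+2\eta.$$
Choose $l\in\Omega$ with $|c(l)-c^*(l)|\geq2-2\eta$. Then $|c(l)|\geq1-3\eta$, so $g(l)\geq1-4\eta$, $l\in\mathcal O$ and $|c(l)-e|\leq5\eta$. Hence $|e-c^*(l)|\geq2-7\eta$, and the unit vector $\hat e=-c^*(l)/|c^*(l)|$ is within $7\eta$ of $-c^*(l)$. Thus $|e+\hat e|\geq2-14\eta$, which gives the first inequality in \eqref{eq claim}. The other two follow by evaluating $y-c^*$ and $x-c^*$ at $l$.\smallskip

If $\beta\neq0$, then \eqref{eq claim} with $e=\beta/|\beta|$ gives
$$|\beta|+1-28\eta\leq(\beta+\hat e|e)\leq1+|\alpha|+11\eta.$$
So $|\beta|\leq|\alpha|+39\eta$ in all cases, and by symmetry $\big||\alpha|-|\beta|\big|\leq39\eta$. To prove that $|\alpha+\beta|=O(\eta)$ we may therefore assume that $\alpha,\beta\neq0$. Put $\nu=\alpha/|\alpha|+\beta/|\beta|$. Then $\alpha+\beta$ is within $39\eta$ of $|\alpha|\nu$, so we may also assume that $\nu\neq0$.\smallskip

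Now take $e=\nu/|\nu|$. Both $(\alpha|e)$ and $(\beta|e)$ are non-negative, so squaring in \eqref{eq claim} yields
$$|\beta+\hat e|^2\leq1+|\alpha|^2+O(\eta),\qquad|\alpha+\hat e|^2\leq1+|\beta|^2+O(\eta).$$
Adding these inequalities we get $(\alpha+\beta|\hat e)\leq O(\eta)$, and hence $|\alpha||\nu|(e|\hat e)\leq O(\eta)$. Since $(e|\hat e)\geq\frac12$, we conclude that $|\alpha+\beta|=O(\eta)$, uniformly in $k$.
\end{proof}

It is convenient to treat both spheres alike. An \emph{$\eta$-correspondence} is a set $R\subseteq S(X)\times S(Y)$ which projects onto both factors and satisfies
$$\big|\,\|x'-y'\|-\|x-y\|\,\big|\leq\eta\qquad\hbox{for all }(x,x'),(y,y')\in R.$$
The two members of a pair in $R$ are called \emph{partners}. We say that $R$ is \emph{symmetric} if $R=-R$.

\begin{corollary}\label{c odd}
If $\varepsilon>0$, the graph of each $\varepsilon$-isometry $\Delta:S(X)\to S(Y)$ is contained in a symmetric $O(\varepsilon)$-correspondence.
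\end{corollary}

\begin{proof}
The set $R=\{(x,x')\in S(X)\times S(Y):\|x'-\Delta(x)\|\leq\varepsilon\}$ is a $3\varepsilon$-correspondence. Given $(x,x')\in R$, choose $y$ with $(y,-x')\in R$. Given $c\in S(X)$, choose $c'$ and $c^*$ with $(c,c'),(c^*,-c')\in R$. The hypotheses of Proposition \ref{p reflection} hold with $\eta=6\varepsilon$, so $\|x+y\|=O(\varepsilon)$. Thus each element of $-R$ is within $O(\varepsilon)$ of an element of $R$, and $R\cup(-R)$ is as required.
\end{proof}

\section{Distances between concentric spheres}\label{sec:4}

Throughout this section $R\subseteq S(X)\times S(Y)$ is a symmetric $\eta$-correspondence, with $\eta>0$. Whenever we pick a point in one of the spheres we also fix a partner for it, and a prime marks the member of the pair which lies in $Y$. As in \cite{OAI}, we consider
$$D_q(x,y)=\|x'-qy'\|-\|x-qy\|\qquad(-1\leq q\leq1).$$
Note that $D_0=0$ and $|D_1|\leq\eta$. Our main estimate degenerates as $|q|\to1$, so we take the supremum over a smaller interval:
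$$t_0=\tfrac{19}{20},\qquad M=\sup\{|D_q(x,y)|:(x,x'),(y,y')\in R,\ |q|\leq t_0\}.$$

\begin{lemma}\label{l outer}
For all $|q|\leq1$ and all pairs in $R$ we have $|D_q(x,y)|\leq\frac{40}{19}M$.
\end{lemma}

\begin{proof}
Put $u_1=t_0x$, $u_2=t_0qy$, $v_1=t_0x'$ and $v_2=t_0qy'$. By prolonging the segment from $u_2$ to $u_1$ we find $w\in S(X)$ with $\|w-u_2\|-\|w-u_1\|=\|u_1-u_2\|$. Then
$$\|v_1-v_2\|\geq\|w'-v_2\|-\|w'-v_1\|\geq\|u_1-u_2\|-2M.$$
Interchange the two spaces and divide by $t_0$.
\end{proof}

We now move an almost maximal error to a pair of functions which behave like two vectors in $H$.

\begin{lemma}\label{l plane}
There are $t\in[0,t_0]$, pairs $(x,x'),(y,y')\in R$ and unit vectors $h,e\in H$ such that
\begin{equation}\label{eq big}
\|x'-ty'\|\geq|h-te|+M-7\eta,
\end{equation}
and
\begin{equation}\label{eq plane}
|x(l)-sy(l)|\leq|h-se|\,|y(l)|+10\eta\qquad(l\in\Omega,\ |s|\leq1).
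\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is symmetric, there are $t\in[0,t_0]$ and $x_0,y_0$ with $|D_t(x_0,y_0)|\geq M-\eta$. If $D_t(x_0,y_0)\leq0$, put $z_0=x_0$ and $z_0'=x_0'$. Otherwise choose $z_0'\in S(Y)$ with $ty_0'\in[x_0',z_0']$. The triangle inequality in $X$ then gives $D_t(x_0,y_0)+D_t(z_0,y_0)\leq\eta$. In both cases
$$D_t(z_0,y_0)\leq-M+2\eta.$$

Choose $k\in\Omega$ such that $ty_0(k)-z_0(k)=dv$, where $|v|=1$, $d>0$ and $d\geq\|z_0-ty_0\|-\eta$. Choose $r\geq0$ and then $a>0$ so that
$$e=y_0(k)+rv\quad\hbox{and}\quad h=te+av$$
are unit vectors. Both lie in $X(k)$, and $h-z_0(k)=(d+tr+a)v$. Lemma \ref{l modify} provides $y\in S(X)$ with $|y(k)-e|\leq\eta$ and $\|y-y_0\|\leq r+\eta$. Therefore
$$\|z_0'-ty'\|\leq\|z_0'-ty_0'\|+t\|y'-y_0'\|\leq d+tr-M+5\eta.$$
Every $x\in S(X)$ with $|x(k)-h|\leq\eta$ satisfies $\|x'-z_0'\|\geq d+tr+a-2\eta$, and consequently satisfies \eqref{eq big}.\smallskip

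It remains to choose such an $x$ with \eqref{eq plane}. Write $h=\vartheta e+n$, where $\vartheta=(h|e)$ and $n\perp e$. Let $\mathcal O$ be a neighborhood of $k$ on which $|y-e|\leq2\eta$. Lemma \ref{l modify}, applied to $\vartheta y$ and $h$, gives $x\in S(X)$ and a bump $g$ inside $\mathcal O$ with
$$|x(k)-h|\leq\eta\quad\hbox{and}\quad\|x-\vartheta y-n\otimes g\|\leq2\eta.$$
If $l\notin\mathcal O$, then $|x(l)-sy(l)|\leq|\vartheta-s||y(l)|+2\eta$, and $|\vartheta-s|\leq|h-se|$. If $l\in\mathcal O$, then orthogonality gives
$$|x(l)-sy(l)|\leq|(\vartheta-s)e+g(l)n|+6\eta\leq|h-se|+6\eta,$$
while $|y(l)|\geq1-2\eta$. In both cases \eqref{eq plane} follows.
\end{proof}

\begin{theorem}\label{t radial}
We have $M=O(\eta)$. Consequently $D_q(x,y)=O(\eta)$ for all $|q|\leq1$ and all pairs in $R$.
\end{theorem}

\begin{proof}
Take $t,x,y,h,e$ from Lemma \ref{l plane} and choose $z'\in S(Y)$ with $ty'\in[x',z']$. Put
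$$\tau=1-t,\qquad a=|h-te|,\qquad A=\|x'-ty'\|,\qquad B=\|z'-ty'\|,$$
and let $\lambda=A/(A+B)$ and $\mu=B/(A+B)$. Since $a,A,B\geq\tau\geq\frac1{20}$ and $A+B\leq2$, we have
\begin{equation}\label{eq chord}
ty'=\mu x'+\lambda z',\qquad\lambda+\mu=1,\qquad\lambda B=\mu A,\qquad\lambda,\mu\geq\tfrac\tau2\geq\tfrac1{40}.
\end{equation}

\noindent\emph{Step 1: Choice of a fibre.} Choose $l\in\Omega$ with $|x(l)-z(l)|\geq A+B-2\eta$, and put $b=|z(l)-ty(l)|$ and $\varrho=|y(l)|\leq 1$. By \eqref{eq plane}, $A+B-2\eta\leq a\varrho+10\eta+b$. Together with \eqref{eq big} this gives
$$b\geq B+M+a(1-\varrho)-19\eta.$$
On the other hand, $b\leq\|z-ty\|\leq B+M$. Hence
\begin{equation}\label{eq fibre}
b\geq B+M-19\eta\quad\hbox{and}\quad1-\varrho=O(\eta).
\end{equation}

\noindent\emph{Step 2: Two tests.} Suppose $r,s\in[-1,1]$ and $\mu s+\lambda r=t$. By \eqref{eq chord}, $\lambda(z'-ry')=-\mu(x'-sy')$. Taking norms and using \eqref{eq plane} we obtain
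\begin{equation}\label{eq test}
\lambda|z(l)-ry(l)|\leq\mu|h-se|+\lambda|D_r(z,y)|+\mu|D_s(x,y)|+10\eta.
\end{equation}
Let $\omega=0$ if $t\leq\frac14$, and $\omega=1$ otherwise, so that $|\omega-t|\leq\tau$ and $|D_\omega|\leq\eta$. For $\gamma\in\{\lambda,\mu\}$ put $q(\gamma)=\omega-(\omega-t)/\gamma$. We shall apply \eqref{eq test} to
$$(s_1,r_1)=(\omega,q(\lambda))\quad\hbox{and}\quad(s_2,r_2)=(q(\mu),\omega).$$
Both pairs satisfy $\mu s+\lambda r=t$. If $t\leq\frac14$, then $0\leq q(\gamma)\leq2t/\tau\leq\frac23$. If $t>\frac14$, then $q(\gamma)=1-\tau/\gamma\in[-1,t]$, and $q(\gamma)\geq-t_0$ as soon as $\gamma\geq\frac5{13}$. So in all cases Lemma \ref{l outer} gives $|D_{q(\gamma)}|\leq N(\gamma)M$, where
$$N(\gamma)=1\ \hbox{ if }\gamma\geq\tfrac5{13},\qquad N(\gamma)=\tfrac{40}{19}\ \hbox{ if }\gamma<\tfrac5{13}.$$
Thus
\begin{equation}\label{eq two}
\begin{aligned}
\lambda|z(l)-r_1y(l)|&\leq\mu|h-s_1e|+\lambda N(\lambda)M+11\eta,\\
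\lambda|z(l)-r_2y(l)|&\leq\mu|h-s_2e|+\mu N(\mu)M+11\eta.
\end{aligned}
\end{equation}

\noindent\emph{Step 3: The variance identity.} Give the indices $1,2$ the probabilities $\lambda,\mu$, and let $\mathbb E$ be the corresponding expectation. Then
$$\mathbb E\,s_j=\mathbb E\,r_j=t,\qquad\mu^2\,\mathbb E(s_j-t)^2=\lambda^2\,\mathbb E(r_j-t)^2=V,$$
where $V=\lambda\mu(\omega-t)^2\leq\lambda\mu\tau^2$. Since $H$ is a Hilbert space,
$$\lambda^2\,\mathbb E|z(l)-r_jy(l)|^2=\lambda^2b^2+V\varrho^2,\qquad\mu^2\,\mathbb E|h-s_je|^2=\mu^2a^2+V.$$
Put $\Phi(\xi)=(\xi^2+V)^{1/2}$. Minkowski's inequality applied to \eqref{eq two}, together with $1-\varrho=O(\eta)$, gives
\begin{equation}\label{eq upper}
\Phi(\lambda b)-\Phi(\mu a)\leq\Gamma M+O(\eta),\qquad\Gamma=\big(N(\lambda)^2\lambda^3+N(\mu)^2\mu^3\big)^{1/2}.
\end{equation}

The function $\Phi$ is increasing, convex and $1$-Lipschitz on $[0,\infty)$. From $a,B\geq\tau$ and $V\leq\lambda\mu\tau^2$ we get $\Phi'(\lambda B)\geq\sqrt\lambda$ and $\Phi'(\mu a)\geq\sqrt\mu$. Hence \eqref{eq fibre} and \eqref{eq big} imply
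$$\Phi(\lambda b)-\Phi(\lambda B)\geq\lambda^{3/2}M-19\eta,\qquad\Phi(\mu A)-\Phi(\mu a)\geq\mu^{3/2}M-7\eta.$$
Since $\lambda B=\mu A$, we may add these inequalities and compare with \eqref{eq upper}:
\begin{equation}\label{eq gap}
\big(\lambda^{3/2}+\mu^{3/2}-\Gamma\big)M\leq O(\eta).
\end{equation}

\noindent\emph{Step 4: The gap.} Let $P=\min\{\lambda,\mu\}^{3/2}$ and $Q=\max\{\lambda,\mu\}^{3/2}$. If $\min\{\lambda,\mu\}\geq\frac5{13}$, then $(P+Q)^2-\Gamma^2=2PQ$. Otherwise $Q/P>(8/5)^{3/2}>2$. Since $(40/19)^2<\frac92$, we then have
$$(P+Q)^2-\Gamma^2\geq2PQ-\tfrac72P^2\geq\tfrac14PQ.$$
In both cases $\Gamma\leq P+Q\leq1$, and therefore $P+Q-\Gamma\geq\frac18PQ\geq\frac18\,80^{-3/2}$. Now \eqref{eq gap} shows that $M=O(\eta)$. The last assertion follows from Lemma \ref{l outer}.
\end{proof}

\section{$C(K,H)$ satisfies a stable Mazur--Ulam property}\label{sec:5}

We first pass from distances to sums of two vectors. As in the reflection proofs of the Mazur--Ulam theorem (see \cite{Vai}), we transport the point reflections of $Y$ to $X$.

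\begin{proposition}\label{p additive}
Let $X\subseteq C_b(\Omega,H)$ be localizable, where $H$ is a Hilbert space, and let $\Delta:S(X)\to S(Y)$ be an $\varepsilon$-isometry with $\varepsilon>0$. Then there is a norm-preserving $O(\varepsilon)$-quasilinear mapping $F:X\to Y$ with $\|F(x)-\Delta(x)\|=O(\varepsilon)$ on $S(X)$.
\end{proposition}

\begin{proof}
Let $R$ be given by Corollary \ref{c odd}. Write $u\sim v$ when $(u,v)$ is a real multiple of an element of $R$. Every vector of either space is related to some vector of the other, and related vectors have the same norm. By Theorem \ref{t radial},
\begin{equation}\label{eq cone}
\|v_1-v_2\|=\|u_1-u_2\|+O(\varepsilon)(\|u_1\|+\|u_2\|)\qquad(u_1\sim v_1,\ u_2\sim v_2).
\end{equation}
Choose a homogeneous mapping $F$ with $u\sim F(u)$ for all $u\in X$. By \eqref{eq cone}, $\|F(x)-\Delta(x)\|=O(\varepsilon)$ on $S(X)$.\smallskip

Let $\|u_1\|+\|u_2\|=\frac12$. Put $v_j=F(u_j)$ for $j=1,2$, let $v_0=\frac12(v_1+v_2)$, and choose $u_0\sim v_0$. Then $x=u_1-u_0$ and $y=u_2-u_0$ lie in $\BB_X$. Given $c\in S(X)$, choose $w\in Y$ and $c^*\in X$ with
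$$u_0+c\sim w\quad\hbox{and}\quad u_0+c^*\sim2v_0-w.$$
These four vectors have norm at most $2$. By \eqref{eq cone}, up to errors $O(\varepsilon)$ we have
$$\|c^*\|\approx\|w-v_0\|\approx1,\qquad\|c-c^*\|\approx2\|w-v_0\|\approx2,$$
$$\|y-c^*\|\approx\|w-v_1\|\approx\|x-c\|,\qquad\|x-c^*\|\approx\|w-v_2\|\approx\|y-c\|.$$
Proposition \ref{p reflection} gives $\|u_1+u_2-2u_0\|=O(\varepsilon)$. Since $2u_0\sim v_1+v_2$, another application of \eqref{eq cone} gives $\|F(u_1+u_2)-F(u_1)-F(u_2)\|=O(\varepsilon)$. Homogeneity finishes the proof.
\end{proof}

The passage to sums of arbitrary length is a fibrewise version of the use of $\mathcal K$-spaces in \cite[Theorem 3.7]{KO}. The fibres need not be Hilbertian here.

\begin{proposition}\label{p sums}
Let $X\subseteq C_b(\Omega,E)$ be localizable, and suppose that every fibre $X(k)$ satisfies \eqref{eq K} with constant $\kappa$. Let $\Delta:S(X)\to S(Y)$ be a $\sigma$-isometry, and let $F:X\to Y$ be a norm-preserving $\sigma$-quasilinear mapping with $\|F(x)-\Delta(x)\|\leq\sigma$ on $S(X)$. Then $\df(\Delta)\leq(35+48\kappa)\sigma$.
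\end{proposition}

\begin{proof}
Fix $k\in\Omega$ and a unit vector $e\in X(k)$. By localizability there is a homogeneous mapping $s:X(k)\to X$ with $s(h)(k)=h$ and $\|s(h)\|\leq2|h|$. For each neighborhood $\mathcal O$ of $k$ and each $\delta>0$, choose $c\in S(X)$ within $\delta$ of $e\otimes g$ for some bump $g$ at $k$ inside $\mathcal O$. Choose also $\psi_c\in S(Y^*)$ with $\psi_c(F(c))=1$. Let $\psi$ be a weak$^*$ cluster point of the net $(\psi_c)$, as $\mathcal O$ shrinks and $\delta\to0$.\smallskip

If $j\in S(X)$ and $j(k)=0$, then $\limsup\|c\pm j\|\leq1$ and $1\pm\psi_c(F(j))\leq\|c\pm j\|+2\sigma$. Similarly, $\limsup\|3c-s(e)\|\leq2$ and $3-\psi_c(F(s(e)))\leq\|3c-s(e)\|+5\sigma$. Writing $q=\psi\circ F\circ s$, we obtain
$$|\psi(F(j))|\leq2\sigma\|j\|\ \hbox{ whenever }j(k)=0,\qquad q(e)\geq1-5\sigma.$$
Each $x\in X$ decomposes as $s(x(k))+j$, with $j(k)=0$ and $\|j\|\leq3\|x\|$. Hence
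\begin{equation}\label{eq factor}
|\psi(F(x))-q(x(k))|\leq11\sigma\|x\|.
\end{equation}
Taking $x=s(h_1)+s(h_2)$ in \eqref{eq factor} shows that $q$ is $24\sigma$-quasilinear.\smallskip

Let $x_1,\ldots,x_n\in X$ and $u=\sum_ix_i$. If $u(k)\neq0$, apply the above with $e=u(k)/|u(k)|$. By \eqref{eq factor} and \eqref{eq K},
$$\psi\Big(\sum_iF(x_i)\Big)\geq|u(k)|\,q(e)-(11+24\kappa)\sigma\sum_i\|x_i\|.$$
Taking the supremum over $k$ we get
\begin{equation}\label{eq lower}
\Big\|\sum_iF(x_i)\Big\|\geq\Big\|\sum_ix_i\Big\|-(16+24\kappa)\sigma\sum_i\|x_i\|.
\end{equation}

For the opposite inequality, let $\sum_i\|x_i\|\leq1$ and $v=\sum_iF(x_i)$. Since $F(S(X))$ is $2\sigma$-dense in $S(Y)$, there is $w\in X$ with $\|w\|=\|v\|\leq1$ and $\|F(w)-v\|\leq2\sigma$. Applying \eqref{eq lower} to $x_1,\ldots,x_n,-w$ gives $\|u-w\|\leq(34+48\kappa)\sigma$, and so $\|v\|\leq\|u\|+(34+48\kappa)\sigma$. Replacing $F$ by $\Delta$ costs at most $\sigma$ more.
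\end{proof}

We have now everything needed for the main result.

\begin{theorem}\label{t main}
There is an absolute constant $C$ with the following property. Let $H$ be a real or complex Hilbert space, and let $X$ be $C(K,H)$ for a compact Hausdorff space $K$ or, more generally, a localizable subspace of some $C_b(\Omega,H)$. Let $Y$ be a real Banach space, $\varepsilon\geq0$, and let $\Delta:S(X)\to S(Y)$ be an $\varepsilon$-isometry. Then
$$\df(\Delta)\leq C\varepsilon.$$
Consequently, $X$ and $Y$ embed linearly and isometrically in a Banach space $Z$ in such a way that $\|\Delta(x)-x\|_Z\leq C\varepsilon$ for all $x\in S(X)$.
\end{theorem}

\begin{proof}
A $0$-isometry is an $\varepsilon$-isometry for every $\varepsilon>0$, so we may assume that $\varepsilon>0$. The space $C(K,H)$ is localizable by Lemma \ref{l examples}. The fibres of $X$ are inner product spaces, and so they satisfy \eqref{eq K} with an absolute constant. By Proposition \ref{p additive}, we may apply Proposition \ref{p sums} with $\sigma=O(\varepsilon)$. The last assertion is Lemma \ref{l superspace}.
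\end{proof}

For $\varepsilon=0$ the theorem says that $\sum_i\lambda_ix_i\mapsto\sum_i\lambda_i\Delta(x_i)$ is a well-defined linear isometry of $X$ onto $Y$, which is the Mazur--Ulam property. The order of the estimate cannot be improved. Indeed, if $\Delta$ is surjective and $\varepsilon$ is the least number for which it is an $\varepsilon$-isometry, then the coefficients $\frac12,-\frac12$ show that
$$\tfrac12\varepsilon\leq\df(\Delta)\leq C\varepsilon.$$

For our spaces, the next corollary replaces the unspecified modulus in \cite[Theorems 3.6 and 3.7]{KO} by a linear one, and requires only the spheres.

\begin{corollary}\label{c distances}
Let $X$ be as in Theorem \ref{t main} and let $Y$ be any real Banach space. Then $d_{gh}(S(X),S(Y))$, $d_{gh}(\BB_X,\BB_Y)$ and $d_K(X,Y)$ agree up to absolute multiplicative constants.
\end{corollary}

\begin{proof}
If there is an $\varepsilon$-isometry between the spheres, then $d_K(X,Y)\leq(C+1)\varepsilon$ by Theorem \ref{t main}. By the remarks in Subsection \ref{subsec}, the first and third quantities are comparable. Trivially $d_{gh}(\BB_X,\BB_Y)\leq d_K(X,Y)$.\smallskip

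Suppose that $d_{gh}(\BB_X,\BB_Y)<\delta/2$. Then there is a relation between the balls which projects onto both and changes distances by at most $\delta$. If $0\in\BB_X$ is related to $v$, then $\|v\|\leq\delta$, because some point of $\BB_Y$ is at distance $1+\|v\|$ from $v$. Hence the norms of related points differ by at most $2\delta$. Normalizing, we obtain an $O(\delta)$-isometry between the spheres, and so $d_K(X,Y)=O(\delta)$.
\end{proof}

When $X$ is injective, the obstruction in Proposition \ref{p examples}$(b)$ disappears and we obtain a linear operator.

\begin{corollary}\label{c linear}
Let $K$ be an extremally disconnected compact Hausdorff space, let $\Delta:S(C(K,\ell_2^n))\to S(Y)$ be an $\varepsilon$-isometry, and suppose that $\gamma=(C+1)\sqrt n\,\varepsilon<1$. Then there is a linear isomorphism $T$ of $Y$ onto $C(K,\ell_2^n)$ such that $\|T\Delta(x)-x\|\leq\gamma$ for every unit vector $x$, and
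$$(1-\gamma)\|v\|\leq\|Tv\|\leq(1+\gamma)\|v\|\qquad(v\in Y).$$
\end{corollary}

\begin{proof}
Let $X=C(K,\ell_2^n)$ and take $Z$ from Theorem \ref{t main}. Operators into $C(K,\RR)$ extend to superspaces with the same norm \cite{Nac}. Extending the $n$ coordinate mappings gives a projection of $Z$ onto $X$ of norm at most $\sqrt n$. Let $T$ be its restriction to $Y$. Then $\|Tv-x\|\leq\gamma$ whenever $x\in S(X)$ and $\|v-\Delta(x)\|\leq\varepsilon$, which gives both estimates. The range of $T$ is closed and comes within $\gamma<1$ of each point of $S(X)$, so it equals $X$ by Riesz's lemma.
\end{proof}

If we give up the rate and use \cite{OAI}, the Hilbert space can be replaced by any $\mathcal K$-space. Proposition \ref{p examples}$(a)$ shows that it cannot be replaced by $\ell_1$.

\begin{corollary}\label{c Kspace}
Let $E$ be a $\mathcal K$-space, for instance a space of non-trivial type. For each $\delta>0$ there is $\varepsilon>0$ such that $\df(\Delta)\leq\delta$ for every compact Hausdorff space $K$, every Banach space $Y$ and every $\varepsilon$-isometry $\Delta:S(C(K,E))\to S(Y)$.
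\end{corollary}

\begin{proof}
Combine Propositions \ref{p qual} and \ref{p sums}, with $\sigma=\delta/(35+48\kappa)$ and $\varepsilon\leq\sigma$.
\end{proof}

The example in Proposition \ref{p examples}$(a)$ uses sums of unbounded length. It does not exclude that Proposition \ref{p additive}, which concerns sums of two vectors, holds for all Banach spaces. We have not been able to decide this, even with a power of $\varepsilon$ in place of $\varepsilon$. We have also made no attempt to find the best value of $C$.

\end{document}
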